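# Non-Linear Aretakis Instability of Extremal Black p-Branes: Global Evolution and a Universal Attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a self-interacting massless scalar field on the full asymptotically flat exterior of every non-dilatonic extremal black $p$-brane with $p\ge1$. No symmetry is imposed, and the interaction is any smooth function vanishing to third order. We prove that small solutions are global and that near the horizon they approach an explicit self-similar profile, which depends only on $(D,p)$. Its amplitude $Q$ is an explicit horizon integral. When $Q\neq0$, which is the generic case, the $n$-th transverse derivative on the horizon behaves exactly as $v^{n-p-1}$. We also prove that the interaction creates a non-zero $Q$ from generic sources supported away from the horizon, for which the linear amplitude vanishes. The metric is held fixed throughout.

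## 1 Introduction

Aretakis discovered that transverse derivatives of a decaying scalar field can grow along an extremal horizon [1]. For extremal black $p$-branes, Cvetič, Porfírio and Satz found conserved horizon charges in the near-horizon geometry when $D=p+4$ [2]. Chen and Kovács [3] then used the symmetries of $\mathrm{AdS}_{p+2}\times S^{D-p-2}$ to argue that a linear field of scaling dimension $\Delta$ obeys
$$\partial_\rho^n\phi|_{\rho=0}\sim v^{n-\Delta}.\tag{1.1}$$
Both works are linear, and both replace the brane by its throat.

Much more is known for $p=0$. Small solutions of wave equations satisfying the null condition on extremal Reissner–Nordström are global and inherit the instability [4]. With backreaction, in spherical symmetry, the instability survives on a codimension-one threshold, as found numerically in [5] and proved in [6]. Charged fields have been simulated in [7]. For branes, Pourhassan [8] proposed that the non-linear evolution is governed by self-similar attractors whose exponents depend only on $(D,p)$. That proposal rests on a scaling ansatz and reported numerical fits. We know of no earlier theorem on the non-linear instability for $p\ge1$. There the horizon is non-compact, and the throat communicates with a flat region through a barrier that traps light.

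In this work we solve the small-data problem on the full brane for
$$\Box_g\phi=N(\phi)+f,\qquad N(0)=N'(0)=N''(0)=0,\tag{1.2}$$
where $N$ is smooth and $f$ is a compactly supported source. This covers $\phi^4$ theory on the D3, M2 and M5 branes and on all non-dilatonic extremal black strings. There are three findings.

First, all small solutions are global and decay. Second, they approach a single attractor, which we obtain in closed form. This proves (1.1) non-linearly, with $\Delta=p+1$ and with the exact coefficient. Third, the interaction can create the amplitude of the attractor. The linear and non-linear solutions with the same source then have different late-time exponents, however small the source is.

Several ideas come from earlier work. Self-similarity as the origin of the instability is due to Gralla and Zimmerman [9], and its formulation in global AdS to [3]. Our resolvent multiplier adapts that of Burq, Planchon, Stalker and Tahvildar-Zadeh [10] to two ends with trapping, and our tunnelling bound is of Agmon type. Non-linear sourcing of horizon charges appears in [11]. The analogous change of late-time tails at null infinity is treated by Luk and Oh [12] and by Gajic and Kehrberger [13].

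## 2 Extremal Black p-Branes

Let $p\ge1$ and
$$d=p+1,\quad \tilde d=D-p-3\ge1,\quad \nu=d/2,\quad\tilde\nu=\tilde d/2,\quad L=d/\tilde d .$$
We set the horizon radius to one. With $H=1+r^{-\tilde d}$, $A=H^{-1/d}$ and $R=rH^{1/\tilde d}$, the metric is
$$g=A^2(-dt^2+d\vec x^{\,2}+dz^2)+R^2d\Omega^2_{\tilde d+1},\qquad y=-\log r,\quad s=R/A,\quad dz=s\,dy .$$
The horizon is at $z=+\infty$ and the flat end is at $z=-\infty$. The function $\log s$ is strictly convex in $y$. Its slope $b$ increases from $-1$ to $1/L$, and $s\approx1+|z|$. Writing $x=(t,\vec x)$, we have
$$P:=R^2\Box_g=s^2\Box_x+\partial_y^2-\tilde d\,\partial_y+\Delta_\Omega .$$
This operator is symmetric for $dV=r^{\tilde d}\,d^dx\,dy\,d\Omega$. Spacetime norms and pairings refer to $L^2(dV)$.

Replacing $s$ by $\hat s=e^{y/L}$ gives the wave operator $\hat P$ of $\mathrm{AdS}_{p+2}\times S^{\tilde d+1}$, with Poincaré coordinate $\hat z=L\hat s$. The ratio $s/\hat s$ is an analytic function of $\hat s^{-d}=r^{\tilde d}$ that equals $1$ at $r=0$. Since $d\geq2$, we can fix the additive constant in $z$ so that the same holds for $z/\hat z$.

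Inside the future cone of the worldvolume, put $\tau=(t^2-|\vec x|^2)^{1/2}$. Then $x/\tau\in\mathbb H^p$, and $t=\tau\cosh\eta$. Let $\Sigma=\mathbb H^p\times S^{\tilde d+1}$ and
$$v=\tau-z,\qquad U=\frac1{\tau+z},\qquad\rho=\int_z^\infty A^2dz .$$
The metric takes the Gaussian null form
$$g=-A^2dv^2+2\,dv\,d\rho+A^2\tau^2\,d\mathbb H_p^2+R^2d\Omega^2 .$$
It is smooth at the horizon $\rho=U=0$, where $A\tau=L$.

Let $K$ be a compact subset of the exterior with its future horizon attached. Moving the origin of $t$ to the past, we may assume that $\tau-|z|\ge v_0$ on $K$, where $v_0$ is a large constant. Causal curves project to causal curves of the Minkowski space $(x,z)$. Along them $\tau\pm z$ and $-t/(\tau^2-z^2)$ are non-decreasing. Hence, in the causal future of $K$,
$$\tau-|z|\ge v_0,\qquad t\lesssim\tau^2,\qquad\cosh\eta\lesssim v\ \text{ for }z\ge0.\tag{2.1}$$

We consider the retarded solution of (1.2), with $f$ supported in $K$. The source need not vanish on the horizon. Small compactly supported Cauchy data reduce to this case on multiplying the local solution by a cutoff in time.

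Write $\bar F$ for the mean of $F$ over the sphere, and define the horizon charge
$$\mathcal Q[F]=c_d\int_{\mathbb H^p}\!\int_0^\infty\partial_U^{\,p}\left[\frac{(1+vU)^p}{1-vU}\,\bar F\right]_{U=0}dv\,d\mathrm{vol},\qquad c_d=\frac{(-1)^dL^2\pi^{1-\nu}}{2^p\,\Gamma(\nu+1)}.\tag{2.2}$$

**Theorem 1.** *Given $N$, $K$ and $n_0\geq d+1$, there are $M$, $\varepsilon_0>0$ and $\delta>0$ with the following property. If $f$ is smooth and $\varepsilon:=\|f\|_{C^M}\le\varepsilon_0$, the retarded solution of (1.2) is global in the exterior and is $C^{n_0}$ up to the horizon. Moreover:*

1. *$|\phi|\lesssim\varepsilon\,\tau^{-\nu}r^{-\tilde\nu}$ for $z\le0$, and $|\phi|\lesssim\varepsilon\,v^{-\nu+1/8}$ for $z\ge0$.*
2. *The integral $Q=\mathcal Q[f+N(\phi)]$ converges absolutely, and $Q=\mathcal Q[f]+O(\varepsilon^3)$.*
3. *For $n\le n_0$, uniformly for bounded $\eta$ and bounded $v\rho$,*
$$\partial_\rho^n\phi=Q\,\partial_\rho^n\left[v\left(2+\frac{v\rho}{L^2}\right)\right]^{-d}+O(\varepsilon v^{n-d-\delta}).\tag{2.3}$$

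*In particular, on every horizon generator,*
$$\lim_{v\to\infty}v^{d-n}\,\partial_\rho^n\phi=\frac{(-1)^n\,d(d+1)\cdots(d+n-1)}{2^{d+n}L^{2n}}\;Q .$$

**Theorem 2.** *Let $N(\phi)=c\phi^k+O(\phi^{k+1})$ with $c\neq0$ and $k\ge3$. There is a compact set $K$, disjoint from the horizon, with the following property. For $f$ in an open dense set of smooth functions supported in $K$, the solution with source $\varepsilon f$ has*
$$Q=c\,\varepsilon^kQ_k(f)+o(\varepsilon^k),\qquad Q_k(f)\ne0 .$$
*The linear solution with the same source has $Q=0$.*

Below, an exponent written $\alpha+$ or $\alpha-$ may be taken arbitrarily close to $\alpha$ on the indicated side.

## 3 Linear Estimates

On the $\ell$-th spherical harmonic put $u=r^{\tilde\nu}\phi$. This maps $L^2(dV)$ isometrically to $L^2(d^dx\,dy)$. After a Fourier transform in $x$, the operator $-P$ becomes
$$-\partial_y^2+\mu^2-\lambda s^2,\qquad\mu=\ell+\tilde\nu,\qquad\lambda=k_0^2-|\vec k|^2 .$$
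For $\lambda\notin[0,\infty)$ let $G_\lambda$ be its inverse, defined through the self-adjoint operator $s^{-2}(-\partial_y^2+\mu^2)$ on $L^2(s^2dy)$. Define $\hat G_\lambda$ in the same way from $\hat s$.

**Lemma 3.** *$G_\lambda$ and $\hat G_\lambda$ are bounded on $L^2(dy)$, uniformly in $\lambda$ and $\ell$.*

*Proof.* Let $u=G_\lambda F$ with $F$ compactly supported. Pairing the equation with $u$ gives $|\mathrm{Im}\,\lambda|\,\|su\|^2\le\|F\|\|u\|$. If $\mathrm{Re}\,\lambda\le|\mathrm{Im}\,\lambda|$, the real part of the same identity gives $\mu^2\|u\|^2\le2\|F\|\|u\|$, and we are done.

Otherwise, after conjugation, $\lambda=m^2+im\gamma$ with $0<\gamma\le m$. Then $\gamma^2\|su\|^2\le\|F\|\|u\|$, and $u$ decays exponentially in $|z|$. Let $s_*=s(y_*)$ be the minimum of $s$, and set
$$\theta=\mathrm{sgn}(y-y_*)\sqrt{1-s_*^2/s^2},\qquad\varkappa=b/\theta,\qquad q=\theta'+\theta b+\gamma s,\qquad Du=u'-i\theta msu .$$
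The function $\theta$ is smooth, $\varkappa\approx1$, and $\theta'=\varkappa(1-\theta^2)$. With $j=\mathrm{Im}(\bar uu')$, integrate the derivative of
$$\theta\big(|u'|^2+(m^2s^2-\mu^2)|u|^2\big)-2msj+q\,\mathrm{Re}(\bar uu')-\tfrac12q'|u|^2 .$$
The result is
$$\begin{aligned}&\int\big(\varkappa|Du|^2+\theta'|u'|^2+\varkappa\theta^2\mu^2|u|^2\big)+\gamma\int s\big(|u'|^2+(m^2s^2+\mu^2)|u|^2-2\theta msj\big)\\&\qquad=\tfrac12\int q''|u|^2+\mathrm{Re}\int F\,\overline{(2\theta u'-2imsu+qu)} .\end{aligned}\tag{3.1}$$

The second integral on the left is non-negative because $|\theta|\le1$. Put $n=m+\mu$. Since $\theta'\approx s^{-2}$, the first integral controls $\|Du\|^2+\|u'/s\|^2+n^2\|\theta u\|^2$. It therefore also controls $n\|u\|^2$. Away from $y_*$ this is immediate. Near $y_*$ it follows by integrating $(\chi\theta|u|^2)'$, where $\chi$ is a cutoff.

On the right, $\theta u'-imsu=\theta Du-ims_*^2u/s$. The terms containing $\gamma$ are bounded using $\gamma^2\|su\|^2\le\|F\|\|u\|$. Young's inequality gives
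$$n\|u\|^2+\|Du\|^2\lesssim n\|F\|^2+\int|(\theta'+\theta b)''|\,|u|^2 .$$
This proves the lemma for large $n$.

For bounded $n$, the last term can be restricted to a compact interval, because its coefficient tends to zero at both ends. If the bound failed, a normalised sequence would converge locally to a non-zero homogeneous solution with $u,Du\in L^2$. There are three cases for the limiting $\lambda$.

- If $\mathrm{Im}\,\lambda>0$, the pairing identity forces $u=0$.
- If $\lambda=0$, then $u$ is a combination of $e^{\pm\mu y}$, so it is not in $L^2$.
- If $\lambda=m^2>0$, then $j$ is constant and $j-\theta ms|u|^2=\mathrm{Im}(\bar uDu)$ is integrable. The two ends give $j\ge0$ and $j\le0$. Thus $j=0$ and $s^{1/2}u\in L^2(dz/s)$. But $s^{1/2}u$ solves a Schrödinger equation in $z$ with an integrable potential. It is therefore asymptotic to a non-zero combination of $e^{\pm imz}$, which is not in $L^2(dz/s)$.

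For $\hat G_\lambda$, use (3.1) with $\theta=1$ and $b=\varkappa=1/L$. The left side controls $\|Du\|^2+\mu^2\|u\|^2$ and $q''=\gamma\hat s/L^2$, so the bound follows directly. ∎

**Lemma 4.** *Let $\beta<\tilde\nu$, or $\beta<\tilde\nu+1$ if $\ell\ge1$. Let $w(y)>0$ satisfy $|(\log w)'|\le\beta$ and be constant on each component of $\{s\ge Z\}$. Then, for some fixed $i_0$,*
$$\|wG_\lambda w^{-1}\|\lesssim(1+Z^2|\lambda|)^{i_0},$$
*uniformly in $\lambda,\ell,Z$. The same holds for $\hat G_\lambda$ with $\hat s$ in place of $s$.*

*Proof.* Choose $\beta_1>\beta$ and $c>0$ so that $\mu_1=(\mu^2-c)^{1/2}\ge\max(\beta_1,\mu/2)$. Let $[y_1,y_2]$ lie in the interval $I=\{|\lambda|s^2\le c\}$. Take $F$ of unit norm supported in $y\ge y_2$, and put $u=G_\lambda F$ and $X=\|u\|_{L^2(y\le y_1+1)}$.

On $[y_1,y_2]$ we have $|u|''\ge\mu_1^2|u|$. The maximum principle and Lemma 3 give
$$|u(y)|\lesssim Xe^{-\mu_1(y-y_1-1)}+e^{-\mu_1(y_2-1-y)}\qquad(y_1+1\le y\le y_2-1).$$
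If $y_2-y_1\ge Y+4$, cut $u$ off between $y_1+Y$ and $y_1+Y+1$ and apply Lemma 3 again. The equation bounds $u'$ there, so
$$X\lesssim\mu^2e^{-\mu_1(Y-2)}X+\mu^2e^{-\mu_1(y_2-y_1-Y-3)} .$$
For a large $Y$ independent of $\mu$, the first term is absorbed. Thus $X\lesssim e^{-\beta_1(y_2-y_1)}$. For shorter intervals this is Lemma 3. The same bound holds with left and right exchanged.

Split the line into unit intervals inside $I$ and the half-lines outside it. Schur's test proves the claim for weights that are constant outside $I$. Freezing a general $w$ outside $I$ changes it by at most a fixed power of $1+Z^2|\lambda|$. ∎

The retarded inverse $G$ of $P$ is obtained by giving $k_0$ an imaginary part and letting it tend to zero. Its adjoint $G^*$ is the advanced inverse. By Plancherel's theorem,
$$\|GF\|\lesssim\|F\|,\qquad\|wGF\|\lesssim\sum_{i\le i_0}\|w(Z^2\Box_x)^iF\| .\tag{3.2}$$
The same bounds hold for $G^*$, and for the inverses $\hat G$ and $\hat G^*$ of $\hat P$.

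We now compare the brane with its throat. Let $\|h\|_*$ be the sum of the norms of $h$ under a sufficiently large fixed number of applications of $Z^2\Box_x$ and $\Delta_\Omega$. Let $\|h\|_{**}$ also include applications of $Z\partial_x$. Fix $\delta_0=\min(L/2,1/8)$.

**Lemma 5.** *Let $Z$ be large and let $h$ be supported in $z\gtrsim Z$. Let $\chi(r/Z)$ be a cutoff equal to one for $r\lesssim Z$. Put $\Gamma=G^*h$, $\hat\Gamma=\hat G^*h$ and $E=\Gamma-\chi\hat\Gamma$. Then*
$$\|E\|_{L^2(z\ge0)}\lesssim Z^{-\nu+}\|h\|_*,\qquad\|E\|_{L^2(z\ge Z)}\lesssim Z^{-d+}\|h\|_* .\tag{3.3}$$
*In the region $s\lesssim Z$,*
$$|E|\lesssim Z^{-d-\frac12+}s^{1/2}R^{-\tilde d}\|h\|_{**},\qquad|\hat\Gamma|\lesssim Z^{-d+}r^{-\tilde d}\|h\|_{**}.\tag{3.4}$$
*The $\ell\ge1$ part of $\hat\Gamma$ obeys the last bound with an extra factor $(\hat s/Z)^{\delta_0}$.*

*Proof.* We work with $u=r^{\tilde\nu}\phi$. By Lemma 4,
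$$\|\max(1,Z/\hat s)^{\nu-}\,\hat\Gamma\|\lesssim\|h\|_* .$$
For $\ell\ge1$ the exponent may be replaced by $\nu+\delta_0$. The resolvent identity gives
$$E=-G^*\big((s^2-\hat s^2)\chi\,\Box_x\hat\Gamma+[\partial_y^2,\chi]\hat\Gamma\big).$$
Define
$$T=Z^{-\nu}e^{-\tilde\nu|y|}\big(\max(\hat s,r)/Z\big)^{1/2}\qquad\text{for }\max(\hat s,r)\le Z,$$
and extend $T$ by constants at both ends. The slopes of $\log T$ are $\tilde\nu-\frac12$ and $-\tilde\nu(1-1/d)$, so Lemma 4 applies to $w=T^{-1}$.

We have $|s^2-\hat s^2|\lesssim\hat s^{2-d}$ for $y\ge0$, and $|s^2-\hat s^2|\lesssim r^2$ for $y\le0$. Hence, on the support of $\chi$,
$$\big(Z^{-2}|s^2-\hat s^2|+1_{r\approx Z}\big)\min(1,\hat s/Z)^\nu\lesssim T .$$
The derivative $\partial_y\hat\Gamma$ in the commutator is bounded through the equation. It follows that $\|T^{-1}E\|\lesssim Z^{0+}\|h\|_*$, which contains (3.3).

For $s\lesssim Z$ the equations also control two $y$-derivatives locally. Commute with $Z\partial_x$ and $\Delta_\Omega$, and apply Sobolev embedding at scale $Z$ in $x$. This gains a factor $Z^{-\nu}$. Multiplying by $r^{-\tilde\nu}=\hat s^{\,\nu}$ gives the pointwise bounds. ∎

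Finally, we need the inversion
$$x'=-\frac{x}{\tau^2-\hat z^2},\qquad\zeta=\frac{\hat z}{\tau^2-\hat z^2},\qquad\sigma=\frac{\tau}{\tau^2-\hat z^2}.\tag{3.5}$$
It is an isometry of AdS. It maps the wedge $\tau>\hat z$ to the past cone $\sigma>\zeta$ of the origin of a second Poincaré chart $(x',\zeta)$, and it maps the horizon to $\sigma=\zeta$. With $\hat v=\tau-\hat z$ and $\hat U=1/(\tau+\hat z)$, we have $\sigma+\zeta=1/\hat v$ and $\sigma-\zeta=\hat U$. The coordinates $(\hat v,\hat U)$ are smooth functions of $(v,U)$.

For sources in the wedge with bounded $t'$, the operator $\hat G$ may be computed in either chart. Indeed, the difference of the two answers is an $L^2$ solution in the wedge that vanishes for large $-t'$. Pair it with the advanced solution of a test function. There is no boundary term at $\zeta=0$, since both factors are square integrable in $\log\zeta$. The difference therefore vanishes. By causality, extending the source beyond the horizon does not change the solution in the wedge.

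## 4 Non-Linear Analysis

Call $|z|\le\frac34\tau$ the *inner zone* and $|z|\ge\frac12\tau$ the *outer zones*. For $z\ge0$ we use the *scaled derivatives*
$$\tau\partial_\tau,\ \partial_y,\ \nabla_\Sigma\quad\text{(inner zone)},\qquad\qquad v\partial_v,\ v^{-1}\partial_U,\ \nabla_\Sigma\quad\text{(outer zone)}.$$
Let $|\phi|_j$ be the sum of the absolute values of the scaled derivatives of order at most $j$. A *cell* is a region of unit size for these derivatives. Its volume is comparable to $\tau^dr^{\tilde d}$ in the inner zone, and to $1$ in the outer zone that contains the horizon. We write $F=R^2(f+N(\phi))$, so that $P\phi=F$.

**Proposition 6.** *Given $J$, there is an $M$ such that, for small $\varepsilon$, the solution is global and*
$$\|\phi\|+\|F\|\lesssim\varepsilon,\qquad|\phi|\lesssim\varepsilon\,\tau^{-\nu}r^{-\tilde\nu},\qquad\big\||\phi|_J\big\|_{L^2(z\ge0)}+\sup_{z\ge0}|\phi|_J\lesssim\varepsilon .$$

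*Proof. Commutation.* Put $W=\tau^{p/2}s^{1/2}r^{\tilde\nu}$ and $\psi=W\phi$. The equation $P\phi=F$ becomes
$$\mathcal K\psi:=(\partial_\tau^2-\partial_z^2+\tau^{-2}\Lambda+V)\psi=-s^{-2}WF,$$
where
$$\Lambda=-\Delta_{\mathbb H^p}-\tfrac14p(p-2),\qquad V=s^{-2}(\tilde\nu^2-\Delta_\Omega)+s^{-1/2}\partial_z^2s^{1/2}.$$
The norm $\|\phi\|$ equals the norm of $\psi/s$ in $L^2(d\tau\,dz\,d\Sigma)$. The Laplacian $\Delta_\Sigma$ commutes with $\mathcal K$, and $S=\tau\partial_\tau+z\partial_z$ satisfies
$$\mathcal KS=(S+2)\mathcal K-(z\partial_zV+2V).$$
The last term, and each of its $S$-derivatives, is $s^{-2}$ times a second-order angular operator with bounded coefficients. The $S$-derivatives of $\log W$, $\log s$ and $\log R$ are bounded.

For even $M$ define $\|F\|_M=\sum_{2i+j\le M}\|\nabla_\Sigma^jS^iF\|$. Induction on $i$ in (3.2) gives, with no loss of derivatives,
$$\|GF\|_M\lesssim\|F\|_M .\tag{4.1}$$

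*Pointwise bounds.* We claim that there is a fixed $c_0$ such that
$$|\nabla_\Sigma^jS^iGF|\lesssim\tau^{-\nu}r^{-\tilde\nu}\|F\|_M\qquad(2i+j\le M-c_0).\tag{4.2}$$
In the inner zone, $s^2(\partial_z^2-\partial_\tau^2)+CS^2$ is uniformly elliptic in $(\log\tau,y)$ for large $C$. Indeed, where the symbol of $S$ vanishes, the symbol of the first term is $(1-z^2/\tau^2)\xi_y^2$. Elliptic regularity and Sobolev embedding on cells give (4.2).

In the outer zone with $z>0$, the equation reads
$$4\,\partial_v\partial_U\psi=U^{-2}\big(s^{-2}WF+\tau^{-2}\Lambda\psi+V\psi\big).\tag{4.3}$$
Here $U^{-1}\approx s\approx\tau$, so (4.1) bounds the right side in $L^2(dv\,dU\,d\Sigma)$. Integrating from $v_0$ at fixed $U$ and using Hardy's inequality bounds $v^{-1}\partial_U\psi$ in the same space. The identity $v\partial_v=S+U\partial_U$ then bounds $v\partial_v\psi$.

On a unit square, a function is bounded by the $L^2$ norms of itself, its two first derivatives and its mixed derivative. Together with Sobolev embedding on $\Sigma$, this bounds $\psi$. Since $W\approx\tau^\nu r^{\tilde\nu}$ here, (4.2) follows. The other outer zone is treated in the same way with $z\to-z$, and so are the commuted equations.

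*Fixed point.* In the region (2.1) we have $R\lesssim\tau^\nu r^{\tilde\nu}$. Take $M\ge2c_0$. In the Leibniz expansion of $N(GF)$, at most one factor has order above $M-c_0$. There are at least two other factors, and by (4.2) each absorbs one power of $R$. Therefore
$$\|R^2N(GF)\|_M\lesssim\|F\|_M^3$$
for small $F$, and the corresponding Lipschitz bound holds. So $F\mapsto R^2(f+N(GF))$ is a contraction on a ball of radius $O(\varepsilon)$, among functions supported in the causal future of $K$. The resulting solution is bounded. By standard local theory it is the unique smooth retarded solution in the exterior.

*Remaining derivatives.* In the inner zone we iterate the elliptic estimate. Near the horizon, $W^{\pm1}$ and the coefficients in (4.3) have bounded scaled derivatives. Differentiate (4.3) $n$ times in $U$ and integrate in $v$. This bounds $v^{-n-1}\partial_U^{n+1}\psi$, in $L^2$ and in $L^\infty$, by terms of transverse order at most $n$. Each step costs a fixed number of $S$ and $\Sigma$ derivatives, so a large $M$ suffices. ∎

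We next obtain a decay rate. Put $\omega=\min(z,v)$ and $a=\nu-\frac18$. Using a cutoff in $z/\tau$, split
$$F=F_{\rm h}+F_{\rm b},\qquad\operatorname{supp}F_{\rm h}\subset\{z\ge\tfrac12\tau\},\qquad\operatorname{supp}F_{\rm b}\subset\{z\le\tfrac34\tau\}.$$
Extend $F_{\rm h}$ across the horizon, to $\zeta\le2\sigma$, by a finite-order reflection that is bounded in the scaled norms.

**Proposition 7.** *Given $j$, for $J$ large and $\varepsilon$ small,*
$$B(Z):=\big\||\phi|_j\big\|_{L^2(\omega\ge Z)}\lesssim\varepsilon Z^{-a}.$$

*Proof.* We may assume that $j$ is large. Let $\chi_Z$ be a product of cutoffs in $z/Z$ and $v/Z$, supported in $\omega\ge Z$ and equal to one for $\omega\ge2Z$. Put $h=\chi_Z^2\phi$. Since $v^2\Box_x$ is a bounded combination of scaled derivatives, $\|h\|_*\lesssim B(Z)$. In the notation of Lemma 5,
$$\|\chi_Z\phi\|^2=\langle F,\Gamma\rangle=\langle F_{\rm b},\Gamma\rangle+\langle F_{\rm h},E\rangle+\langle\hat GF_{\rm h},h\rangle .$$
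Let $\nu'=\nu-\frac1{16}$. We estimate the three terms in turn.

- For the first, use (3.2) with $w=\max(1,Z/\hat s)^{\nu'}$ on $y\ge0$, extended by a constant to $y\le0$. The part of $F_{\rm b}$ at $z\approx Z'\le Z$ gains a factor $(Z'/Z)^{\nu'}$, and the part at $z\lesssim1$ gains $Z^{-\nu'}$.
- For the second, (3.3) gives the factor $Z^{-\nu'}$.
- For the third, consider the part of $F_{\rm h}$ at $v\approx Z'\le Z$. In the chart (3.5) it lies at $\zeta\approx\sigma\approx1/Z'$, where $\sigma^2\Box_{x'}$ is a bounded combination of scaled derivatives. The function $h$ is supported in $\zeta\lesssim1/Z$. Applying (3.2) in that chart, with weight $\max(1,1/(Z'\zeta))^{\nu'}$, gains $(Z'/Z)^{\nu'}$.

The parts of $F$ with $\omega\gtrsim Z$ need only the unweighted estimate. For large $Z'$ the source $f$ vanishes on $\omega\ge Z'$, and Sobolev embedding gives $\||F|_j\|_{L^2(\omega\ge Z')}\lesssim B(Z'/C)^3$. Thus
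$$\|\chi_Z\phi\|^2\lesssim B(Z)\Big(\varepsilon Z^{-\nu'}+\sum_{Z'\le Z\ \rm dyadic}(Z'/Z)^{\nu'}B(Z')^3\Big).$$
Interpolation on cells with Proposition 6 gives $B(CZ)\lesssim\|\chi_Z\phi\|^{\theta}\varepsilon^{1-\theta}$, where $\theta=1-j/J$. Choose $J$ so that $\theta(a+\nu')\ge2a$.

Suppose that $B(Z')\le C_1\varepsilon Z'^{-a}$ for all $Z'\le Z$, with $C_1\geq1$ and $C_1^3\varepsilon^2\le1$. Since $3a>\nu'$, the bracket above is $O(\varepsilon Z^{-\nu'})$. Hence $B(CZ)\lesssim C_1^{1/2}\varepsilon Z^{-a}$, with a constant independent of $C_1$. Taking $C_1$ large and then $\varepsilon$ small closes the induction. ∎

Sobolev embedding on cells now gives $|\phi|\lesssim\varepsilon v^{-a}$ for $z\ge0$. In the inner zone this follows from $(s/\tau)^\nu s^{-a}\lesssim\tau^{-a}$. Part 1 of Theorem 1 is proved.

## 5 The Late-Time Attractor

We first record two bounds on the source. Use a uniform partition of unity in $(\log\sigma,\mathbb H^p)$ to write $F_{\rm h}=\sum_\alpha F_\alpha$. Each $F_\alpha$ is supported in a cell at $(\sigma_\alpha,\eta_\alpha)$, and (2.1) gives $\cosh\eta_\alpha\lesssim1/\sigma_\alpha$.

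On each cell, the scaled $C^j$ norm of $N(\phi)$ is bounded by the cube of a local Sobolev norm of $\phi$. These local norms are square summable, by Proposition 7. Since $3a>d+\frac12$,
$$\sum_{\sigma_\alpha\approx\sigma}\|F_\alpha\|_{C^j}\lesssim\varepsilon\,\sigma^{d+1/2}.\tag{5.1}$$
The contribution of $N(\phi)$ obeys this bound with $\varepsilon^3$ in place of $\varepsilon$. In (2.2), $\partial_U^p$ and $dv$ together contribute a factor $v^d$ relative to the scaled quantities. So (5.1) proves part 2 of Theorem 1.

The second bound is
$$\int|F_{\rm b}|\,\tau^{1/2}r^{-\tilde d}\,dV\lesssim\varepsilon .\tag{5.2}$$
For $z\ge0$ we have $r^{-\tilde d}\approx s^d$, $\|s^{a-}\phi\|_{L^2(\rm inner)}\lesssim\varepsilon$ and $|\phi|\lesssim\varepsilon\tau^{-a}$. These suffice because $d-2a+\frac12=\frac34<a$. For $z\le0$, the non-linear part of the integral is at most a constant times
$$\varepsilon\,\|\phi\|^2\sup\ \tau^{1/2-\nu}\,r^{2-\tilde d-\tilde\nu}.$$
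The supremum is finite, since $1\lesssim r\lesssim\tau$, $\nu\ge1$ and $2-\tilde d-\tilde\nu\le\frac12$.

Next we compute the field produced by one cell.

**Lemma 8.** *Let $F$ be supported in a fixed compact subset of the chart $(x',\zeta)$. For a fixed large $j$,*
$$\big|\zeta^{-d}\hat GF-\hat{\mathcal Q}[F]\big|\lesssim\min(1,|x'|+\zeta)^{\delta_0}\|F\|_{C^j}.$$
*For $F$ supported in the past cone $t'<-|\vec x'|$, the number $\hat{\mathcal Q}[F]$ is given by (2.2) in the coordinates $(\hat v,\hat U)$.*

*Proof.* Put $\nu_\ell=\nu+L\ell$ and $\varpi=(|\xi|^2+m^2)^{1/2}$. Let $\tilde F_\ell$ be the Fourier transform in $\vec x'$, and the Hankel transform of order $\nu_\ell$ in $\zeta$, of $L^2\zeta^{-\nu-2}F_\ell$. Duhamel's formula gives
$$(\hat GF)_\ell=-\frac{\zeta^\nu}{(2\pi)^p}\int_{t''<t'}\frac{\sin((t'-t'')\varpi)}{\varpi}\,e^{i\xi\cdot\vec x'}J_{\nu_\ell}(m\zeta)\,\tilde F_\ell\;m\,dm\,d\xi\,dt'' .$$
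Integration by parts shows that $\tilde F_\ell$ decays as any fixed power of $\varpi+\ell$, once $j$ is large.

We have $|J_{\nu_\ell}(X)|\le X^\beta$ for $0\le\beta\le\nu_\ell$. The choices $\beta=\nu$ and $\beta=\nu+\delta_0$ bound the $\ell\ge1$ part by $\zeta^d\min(1,\zeta)^{\delta_0}$. For $\ell=0$, the function $X^{-\nu}J_\nu(X)$ is bounded and Lipschitz. So $\zeta^{-d}(\hat GF)_0$ is bounded and Lipschitz as well.

It remains to find its value at the origin. It solves the flat wave equation on $\mathbb R^{1,p}\times\mathbb R^{d+2}$, with $\zeta$ as the radius of the second factor and with source $L^2\zeta^{-d-2}\bar F$. The fundamental solution of $-\Box$ in this dimension is $(2\pi^d)^{-1}\delta^{(d-1)}(t^2-|X|^2)$ for $t>0$. The value at the origin is therefore
$$-\frac{L^2|S^{d+1}|}{2\pi^d}\int\delta^{(d-1)}(\sigma^2-\zeta^2)\,\bar F\,\frac{\sigma^p}{\zeta}\,d\sigma\,d\zeta\,d\mathrm{vol}.$$
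Substituting $\sigma=(1+\hat v\hat U)/2\hat v$ and $\zeta=(1-\hat v\hat U)/2\hat v$ gives (2.2). ∎

We have $R^2=1+O(U^d)$, $\hat U=U+O(U^{d+1})$ and $\hat v=v+c\,U^p+O(U^d)$, where $c$ is a constant. Removing the hats and the factor $R^2$ thus changes the integrand of (2.2) by a constant multiple of $\partial_v\bar F$. This integrates to zero. Hence $\sum_\alpha\hat{\mathcal Q}[F_\alpha]=Q$.

*Proof of Theorem 1, part 3.* Let $h$ be supported where $v\approx Z$, $z\gtrsim Z$ and $\eta\lesssim1$. It need not vanish on the horizon. In this region $Z\partial_x$ is a bounded combination of scaled derivatives. So $\|h\|_{**}$ is bounded by a scaled Sobolev norm $\|h\|_{H^j}$, which we normalise to one. Write
$$\langle\phi,h\rangle=\langle F,E\rangle+\langle F_{\rm b},\chi\hat\Gamma\rangle+\langle\hat GF_{\rm h},h\rangle .$$
By causality, only the part of $F_{\rm b}$ with $\tau\lesssim Z$ contributes.

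*First term.* In $s\lesssim Z$ we use (3.4). The weight $s^{1/2}R^{-\tilde d}$ is integrable against $|F_{\rm b}|$ by (5.2). It is integrable against $|F_{\rm h}|$ by (5.1), because $\int s^{1/2}dV\lesssim\sigma_\alpha^{-1/2}$ on a cell.

In $z\gtrsim Z$ we use (3.3). The part of a cell lying there has volume $O(1/(\sigma_\alpha Z))$, so $\|F_{\rm h}\|_{L^2(z\gtrsim Z)}\lesssim\varepsilon Z^{-1/2}$. Altogether,
$$|\langle F,E\rangle|\lesssim\varepsilon Z^{-d-\frac12+}.$$

*Second term.* The spherical mean of $\hat z^{-d}\hat\Gamma$ solves a flat wave equation in $2d+1$ space dimensions, so it obeys the strong Huygens principle. A point of $\operatorname{supp}h$ has Euclidean norm $O(1/\hat U)$, and its squared proper time from the origin is $\hat v/\hat U\approx Z/\hat U$. A point of $\operatorname{supp}F_{\rm b}$ lies in the future cone of the origin and has Euclidean norm $O(t)$. The two points are therefore timelike separated if $t\le cZ$, for a small $c$.

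By (2.1), the spherical mean of $\hat\Gamma$ thus vanishes on $\operatorname{supp}F_{\rm b}$ unless $\tau^2\gtrsim Z$. Combining this with Lemma 5, including its gain for $\ell\ge1$, we find on that support
$$|\chi\hat\Gamma|\lesssim Z^{-d+}\,r^{-\tilde d}\,(\tau^2/Z)^{\delta_0}.$$
By (5.2), the second term is $O(\varepsilon Z^{-d-\delta_0+})$.

*Third term.* A boost and a dilatation take the cell $\alpha$ to a fixed compact set. They take $\operatorname{supp}h$ into
$$|x'|+\zeta\lesssim\frac{\cosh\eta_\alpha}{\sigma_\alpha Z}\lesssim\frac1{\sigma_\alpha^2Z}.$$
Lemma 8 and (5.1) now give, on $\operatorname{supp}h$,
$$\big|\zeta^{-d}\hat GF_{\rm h}-Q\big|\lesssim\sum_\alpha\sigma_\alpha^{-d}\|F_\alpha\|_{C^j}(\sigma_\alpha^2Z)^{-\delta_0}\lesssim\varepsilon Z^{-\delta_0}.$$
The sum converges because $2\delta_0<\frac12$.

*From averages to derivatives.* With $\Phi=\phi-Q\zeta^d$ and $\delta_1=\delta_0/2$, we have shown that
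$$|\langle\Phi,h\rangle|\lesssim\varepsilon Z^{-d-\delta_1}\|h\|_{H^j}.$$
Take $h=\chi_0^2\Phi$, where $\chi_0$ is a cutoff to a cell. Proposition 6 gives $\|\chi_0\Phi\|_{H^J}\lesssim\varepsilon$. Interpolation, with $\theta=1-j/J$, yields
$$\|\chi_0\Phi\|\lesssim\varepsilon Z^{-(d+\delta_1)/(2-\theta)}.$$
A second interpolation bounds the scaled $C^{n_0}$ norm of $\chi_0\Phi$ by $\varepsilon Z^{-d-\delta_1/2}$, provided $J$ is large enough.

Finally, $\zeta=[\hat v(2+\hat v/\hat z)]^{-1}$ equals $[v(2+v\rho/L^2)]^{-1}$ up to a relative error $O(v^{-d})$, in all scaled derivatives. Since $v^{-1}\partial_\rho$ is a bounded multiple of a scaled derivative here, (2.3) follows. ∎

## 6 Non-Linear Generation of the Charge

If $K$ contains a neighbourhood of a horizon point, then $\mathcal Q[f]\ne0$ for an open dense set of $f$. By Theorem 1, the source $\varepsilon f$ then triggers the instability for all small $\varepsilon\neq0$. If $K$ misses the horizon, then $\mathcal Q[f]=0$, and any charge must come from the interaction.

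*Proof of Theorem 2.* Let $\phi[f]$ be the retarded solution of $\Box_g\phi=f$. The estimates above apply to it without a smallness condition, by linearity. The argument for (5.1) shows that
$$\mathcal B(f_1,\dots,f_k)=\mathcal Q\big[\phi[f_1]\cdots\phi[f_k]\big]$$
is a symmetric multilinear form, bounded in the $C^M$ norms.

Let $\phi_\varepsilon$ solve (1.2) with source $\varepsilon f$. Proposition 6 and interpolation show that $\phi_\varepsilon/\varepsilon\to\phi[f]$ in $C^p$ on each cell. The tails of the sum over cells are uniformly small by the argument for (5.1). Therefore
$$Q=c\,\varepsilon^kQ_k(f)+o(\varepsilon^k),\qquad Q_k(f)=\mathcal B(f,\dots,f).$$
A non-zero continuous polynomial is non-zero on an open dense set. By polarisation, it suffices to find complex sources supported off the horizon with $\mathcal B\ne0$.

Fix a horizon point with $v>v_0$, and a local function $\vartheta$ on $\Sigma$ with $\nabla\vartheta\ne0$. Near this point, solve the eikonal equation for real phases with
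$$\Theta_i|_{\rho=0}=a_iv+b_i\vartheta,\qquad(a_i,b_i)=(1,1),\ (1,-1),\ \underbrace{(1,0),\dots,(1,0)}_{k-3},\ (1-k,0).$$
On the horizon the eikonal equation reads $2a_i\,\partial_\rho\Theta_i+b_i^2|\nabla\vartheta|^2=0$. Since $a_i\neq0$, the problem is non-characteristic, and the rays cross the horizon transversally. At $\rho=0$,
$$\sum_i\Theta_i=0,\qquad\sum_i\partial_\rho\Theta_i=-|\nabla\vartheta|^2\ne0 .$$

Construct geometric-optics solutions with phases $\kappa\Theta_i$, supported in thin tubes of these rays. Give each the same leading amplitude $\mathsf a\ge0$ on the horizon, with $\mathsf a\not\equiv0$. Cut them off at a small positive value of $\rho$, which lies to the past of the horizon, and call the results $w_i$.

Then $\Box_gw_i=f_i+e_i$. The term $f_i$ is supported where the cutoff varies, in a fixed compact set $K$ off the horizon, and it grows at most polynomially in $\kappa$. The error $e_i$ is compactly supported, and it is smaller in $C^M$ than any chosen power of $\kappa^{-1}$. By uniqueness, $\phi[f_i]=w_i-\phi[e_i]$.

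The total phase vanishes on the horizon, where $\partial_U=2L^2\partial_\rho$. The leading term of (2.2) arises when all $p$ derivatives fall on the phase:
$$\mathcal B(f_1,\dots,f_k)=\frac{c_d\,(-2iL^2\kappa)^p}{|S^{\tilde d+1}|}\int|\nabla\vartheta|^{2p}\,\mathsf a^k\,dv\,d\Sigma+O(\kappa^{p-1}).$$
This is non-zero for large $\kappa$. ∎

For these sources, $\partial_\rho^{p+1}\phi$ tends to zero along the horizon in the linear theory. In the interacting theory it tends to a non-zero constant of order $\varepsilon^k$, and $\partial_\rho^{p+2}\phi$ grows linearly in $v$.

## 7 Discussion and Conclusions

For the equation (1.2), the attractor picture proposed in [8] can be replaced by exact statements on the full asymptotically flat spacetime:

- The attractor is $Q\,v^{-(p+1)}(2+v\rho/L^2)^{-(p+1)}$. It has the form of the scaling ansatz of [8]. In units of the temporal exponent, the amplitude exponent is $p+1$ and the radial exponent is $1$.
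- At leading order, the source and the interaction affect the attractor only through the number $Q$.
- Small smooth perturbations never enter a supercritical regime, for any $(D,p)$ with $p\ge1$.
- When $Q\ne0$, the first unbounded transverse derivative has order $p+2$. This is $3$ for strings, $4$ for M2, $5$ for D3 and $7$ for M5.
- The interaction creates $Q$ from generic sources that have no linear charge.

In holographic terms, $Q$ is the coefficient of the normalisable mode $\zeta^{d}$ at the boundary point that represents future timelike infinity. Up to normalisation, it is the one-point function of the dual marginal operator at that point.

The metric is fixed in this work. The results therefore neither prove nor refute the claims of [8] about deformed extremal geometries or singularity formation under backreaction. We have also not treated quadratic or derivative interactions, large data, or the exact decay rate when $Q=0$.
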